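\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Von Neumann's inequality for rational functions]{Von Neumann's inequality for rational functions on the tridisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
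We prove that every bounded rational function on the unit tridisk satisfies von Neumann's inequality with a constant that depends only on its degree, whatever singularities it has on $\mathbb{T}^3$. In particular, every rational inner function of three variables has an Agler decomposition and a transfer function realization after division by such a constant. The proof rests on a description of boundary singularities that is valid in any dimension: if all variables but one approach given boundary points, the mixed derivative of a bounded rational function concentrates near a bounded number of points of the polydisk. This description also shows, in every dimension, that bounded rational functions with isolated singularities have finite Agler norm, and that all bounded rational functions have unrestricted non-tangential limits everywhere on the torus.
\end{abstract}
\maketitle
\tableofcontents

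\section{Introduction and overview}\label{sec:intro}

\subsection{Introduction}
A bounded rational function $f$ on the unit disk $\D$ is well behaved in two ways. Its poles stay away from the circle $\T$, and by von Neumann's inequality $\|f(T)\|\le\|f\|_\infty$ for every Hilbert space contraction $T$. The second fact is closely tied to systems theory, where it corresponds to realizing $f/\|f\|_\infty$ as the transfer function of a dissipative system.

On the polydisk $\D^d$ both facts need revision. Call a polynomial \emph{semi-stable} if it has no zeros in $\D^d$. We say that $f$ is \emph{rational of degree at most $n$} if $f=q/p$, where $p$ is semi-stable and $p$ and $q$ have degree at most $n\geq 1$ in each variable. The numerator may have matrix coefficients, of any size. Such a function can be bounded although $p$ has zeros on $\T^d$, and it may then be discontinuous there. The main examples are the \emph{rational inner functions} (RIFs), those with $|f|=1$ almost everywhere on $\T^d$.

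In two variables these singularities are well understood. Bickel, Pascoe, and Sola \cite{BPS20} proved that the unimodular level sets of an RIF are unions of analytic curves, and that the order to which these curves touch governs the integrability of both partial derivatives. See also \cite{Kne15,BKPS}. In three variables singularities can fill curves, including circles parallel to a coordinate axis, and most of the two-variable picture is lost \cite{BPS22}. The local theory developed in \cite{BKPS2} for higher dimensions assumes that the zero set of $p$ is smooth.

The operator theory changes in the same dimension. The \emph{Agler norm} of a holomorphic function on $\D^d$ is
\[\|f\|_{\cA}=\sup\|f(T_1,\dots,T_d)\|,\]
where the supremum runs over commuting operators with $\|T_j\|<1$. By And\^o's theorem \cite{And63} it equals $\|f\|_\infty$ when $d=2$, and by examples of Kaijser and Varopoulos \cite{Var74} it can be larger when $d=3$. Agler \cite{Agl90} proved that $\|f\|_{\cA}\le1$ if and only if $f$ has an \emph{Agler decomposition}
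\begin{equation}\label{eq:agler}
I-f(z)f(w)^*=\sum_{j=1}^d(1-z_j\bar w_j)\Gamma_j(z,w)
\end{equation}
with positive semi-definite kernels $\Gamma_j$, and if and only if $f$ has a \emph{transfer function realization}
\begin{equation}\label{eq:tfr}
f(z)=A+BZ(I-DZ)^{-1}C,\qquad Z=z_1I_{\cH_1}\oplus\dots\oplus z_dI_{\cH_d},
\end{equation}
where the $\cH_j$ are Hilbert spaces and $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a contraction. These two formulas underlie much of the function theory of the bidisk. In three variables, they are available for a multiple of $f$ exactly when $\|f\|_{\cA}$ is finite.

For which rational functions is this the case? Knese \cite{Kne11} showed that RIFs of degree $(n,1,1)$ have Agler norm one. For polynomials of degree $n$ in three variables, Hartz \cite{Har25} proved $\|f\|_{\cA}\lesssim\log(n+1)\|f\|_\infty$, and more generally he bounded $\|f\|_{\cA}$ by a Besov norm. Functions with finite Besov norm are continuous on $\overline{\D^3}$, so this bound says nothing about a singular RIF. For rational functions without singularities, it is not uniform as the poles approach $\T^3$. We know of no earlier result that gives a finite Agler norm to all RIFs of degree $(2,2,2)$, say.

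In this paper we show that on the tridisk singularities are never an obstruction, and that the degree alone controls the Agler norm.

\subsection{Overview}
Our main result is the following. The number in parentheses refers to the full statement.

\begin{theorem*}[\ref{thm:main}]
There is an absolute constant $C$ such that every bounded rational function $f$ on $\D^3$ of degree at most $n$, scalar or matrix-valued, satisfies
\[\|f\|_{\cA}\le Cn^{30}\|f\|_\infty .\]
\end{theorem*}

Nothing is assumed about the zeros of the denominator on $\T^3$. Agler's theorem then gives the following.

\begin{corollary*}[\ref{cor:real}]
Every RIF on $\D^3$ has an Agler decomposition and a transfer function realization after division by a constant depending only on its degree.
\end{corollary*}

The proof studies the conformally invariant mixed derivative
\[\cD f(z)=\prod_{j=1}^d(1-|z_j|^2)\cdot\|\partial_1\cdots\partial_df(z)\|.\]
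To see how it behaves, consider the running example of \cite{BPS20}, the RIF $(z_1+z_2-2z_1z_2)/(2-z_1-z_2)$. After a Cayley transform to the upper half-plane that sends the singularity to the origin, it becomes
\begin{equation}\label{eq:fave}
F(w)=\frac{w_1+w_2+2iw_1w_2}{w_1+w_2-2iw_1w_2},\qquad \partial_1\partial_2F(w)=\frac{8iw_1w_2}{(w_1+w_2-2iw_1w_2)^3}.
\end{equation}
Above the boundary point $(t,-t)$, for $0<t,y_1,y_2\le1$, we find
\begin{equation}\label{eq:favesize}
\cD F(t+iy_1,-t+iy_2)\asymp\frac{y_1y_2(y_1+t)(y_2+t)}{(y_1+y_2+t^2)^3}.
\end{equation}
This is comparable to $1$ only if $y_1\asymp y_2\asymp1$ or $y_1\asymp y_2\asymp t^2$. The exponent $2$ is the contact order of \cite{BPS20}: at distance $t$ from the singularity, generic level curves are about $t^2$ apart. As $t$ varies, every scale occurs, and for this reason the Besov norm is infinite. Over any one boundary point, however, only two scales occur.

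We prove that this picture holds for all bounded rational functions, in all dimensions. Moreover, the boundary point has to be specified in only $d-1$ of the variables.

\begin{theorem*}[\ref{thm:local}]
Let $f$ be a bounded rational function on $\D^d$ and let $\tau\in\T^{d-1}$. There is a finite set $V\subset\D^d$, of size bounded in terms of the degree, with the following property. If $z_1,\dots,z_{d-1}$ stay near the radii ending at $\tau_1,\dots,\tau_{d-1}$, and $z_d$ is arbitrary, then $\cD f(z)$ decays exponentially in the hyperbolic distance from $z$ to $V$.
\end{theorem*}

The free variable is what makes the main theorem possible. And\^o's dilation provides a spectral measure for two of the three operators, and about the third we then need to know only that it is a contraction.

\subsection{Results in more variables}
The same argument works for $d$ commuting contractions whenever $d-1$ of them have a unitary dilation (Theorem \ref{thm:dilate}). For arbitrary $d$-tuples we replace the dilation by a superharmonicity property and obtain the following.

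\begin{theorem*}[\ref{thm:isolated}]
In every dimension, a bounded rational function whose denominator has finitely many zeros on $\T^d$ has finite Agler norm. More generally, this holds if the zero set on $\T^d$ contains coordinate circles in at most one direction.
\end{theorem*}

Theorem \ref{thm:local} also has a function-theoretic consequence. Bounded rational functions have non-tangential limits at every point of $\T^d$ when all variables approach the boundary at comparable rates \cite{Kne15,BKPS}. Corollary \ref{cor:limits} removes the restriction on the rates.

We should say what is not proved here. For $d\ge4$ we do not treat singular sets with coordinate circles in several directions. Whether von Neumann's inequality holds with a constant independent of the degree is a separate, long-standing problem \cite{Pis01,HW26}, which we do not address. We have not tried to optimize the exponent $30$.

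\subsection{Structure of the paper}
Section \ref{sec:prelim} contains two elementary estimates for semi-stable polynomials. In Section \ref{sec:local} we locate the mixed derivative and deduce the existence of boundary limits. Section \ref{sec:vn} proves the main theorem and its corollaries, and Section \ref{sec:higher} treats isolated singularities in any dimension. Section \ref{sec:zoo} gives examples that show the limits of the results and of the method.

\section{Rational functions near the boundary}\label{sec:prelim}

\subsection{Preliminaries}
Unless we say otherwise, constants $C$ and those implied by $\lesssim$ depend only on $d$. We write $z=(z',z_d)$, and we use the following standing assumption:
\begin{center}
(A)\quad $f=q/p$ is rational of degree at most $n$ on $\D^d$, and $\|f\|_\infty\le1$.
\end{center}
Schwarz's lemma, applied in one variable at a time, then gives $\cD f\le1$.

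Let $\Pi$ be the upper half-plane, and let $\beta(w)=(1+iw)/(1-iw)$ act in each coordinate. Then $F=f\circ\beta=Q/P$, where $P$ and $Q$ have degree at most $n$ in each variable, $P$ has no zeros in $\Pi^d$, and $\|Q\|\le|P|$ there. We set
\[\cD F(w)=\cD f(\beta(w))=\prod_{j=1}^d(2\im w_j)\cdot\|\partial_1\cdots\partial_dF(w)\|.\]

The hyperbolic distance $\rho$ is normalized so that $\rho(0,r)=\log\frac{1+r}{1-r}$ in $\D$ and $\rho(i,iy)=|\log y|$ in $\Pi$. On products, $\rho$ is the maximum of the coordinate distances. For $x\in\R$, the point of the line $x+i\R_+$ nearest to $w\in\Pi$ is $x+i|w-x|$, and
\begin{equation}\label{eq:hyp}
\cosh\rho(w,x+i\R_+)=\frac{|w-x|}{\im w},\qquad \sinh\rho(w,x+i\R_+)=\frac{|\re w-x|}{\im w}.
\end{equation}
On the hyperbolic disk of radius one about $w$, modulus and imaginary part change by a factor of at most $e$. That disk contains the Euclidean disk of radius $\frac12\im w$ about $w$. Cauchy's estimate therefore gives, for each $j$,
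\begin{equation}\label{eq:cauchy}
\cD F(w)\le4^{d-1}\sup\big\{2\im w_j\,\|\partial_jF(\omega)\|:\ \omega_j=w_j,\ \rho(\omega,w)\le1\big\}.
\end{equation}

\subsection{A Harnack inequality for denominators}
The value of $P$ at one interior point controls $P$ everywhere.

\begin{lemma}\label{lem:harnack}
For all $w\in\Pi^d$ and $\omega\in\C^d$,
\[|P(\omega)|\le|P(w)|\prod_{j=1}^d\Big(1+\frac{|\omega_j-w_j|}{\im w_j}\Big)^n.\]
\end{lemma}

\begin{proof}
Let $G$ be a polynomial without zeros in $\Pi^d$, of degree at most $m$ in $w_j$. Factoring in $w_j$ shows that $|\partial_jG(w)|\le m|G(w)|/\im w_j$. Moreover, $\partial_jG$ either vanishes identically or has no zeros in $\Pi^d$ \cite[Lemma 2.4]{Wag11}. By induction,
\[\frac{|\partial^\alpha P(w)|}{\alpha!}\le|P(w)|\prod_{j=1}^d\binom{n}{\alpha_j}(\im w_j)^{-\alpha_j}.\]
Now sum the Taylor expansion of $P$ at $w$.
\end{proof}

\subsection{Derivatives on slices}
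The next lemma is a Bernstein-type inequality of a familiar kind; compare \cite{BE96}.

\begin{lemma}\label{lem:slice}
Let $g$ be a matrix-valued rational function of one variable with $\|g\|\le1$ on $\Pi$. Let $b$ be a finite Blaschke product of $\Pi$ such that $g/b$ has no poles in the lower half-plane. Then $2\im w\,\|g'(w)\|\le1-|b(w)|^2$ for $w\in\Pi$.
\end{lemma}

\begin{proof}
Since $g$ is bounded on $\Pi$, it has no poles on $\R\cup\{\infty\}$. On $\R$ we have $\bar b=1/b$, so $g\bar b$ and $g\bar b^2$ extend to bounded holomorphic functions on the lower half-plane. Their integrals against $(t-w)^{-2}$ vanish, and Cauchy's formula can be written
\[g'(w)=\frac1{2\pi i}\int_\R g(t)\,\frac{\big(1-b(w)\overline{b(t)}\big)^2}{(t-w)^2}\,dt.\]
Thus $2\im w\,\|g'(w)\|$ is at most the Poisson integral of $|1-b(w)\bar b|^2$ at $w$, which equals $1-|b(w)|^2$.
\end{proof}

We apply this to slices of $F$. Fix all variables except $w_j$ in $\overline\Pi$, and assume that the resulting slice of $P$ is not identically zero. By Hurwitz's theorem its zeros $a$ satisfy $\im a\le0$. Take $b=\prod_a(w_j-\bar a)/(w_j-a)$. Using $1-\prod x_k\le\sum(1-x_k)$ for $x_k\in[0,1]$, we obtain
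\begin{equation}\label{eq:slice}
\|\partial_jF(w)\|\le\sum_a\frac{2|\im a|}{|w_j-a|^2}\le2\Big|\frac{\partial_jP(w)}{P(w)}\Big|.
\end{equation}

In the disk, the conclusion of the lemma reads $(1-|z|^2)\|g'(z)\|\le1-|b(z)|^2$. Suppose that a slice of $p$ has degree $m$ and zeros $a$, so that $|a|\ge1$. Taking $b=z_j^{n-m}\prod_a(1-\bar az_j)/(z_j-a)$ gives, for $z\in\D^d$,
\begin{equation}\label{eq:slicedisk}
\|\partial_jf(z)\|\le n-m+\sum_a\frac{|a|^2-|z_j|^2}{|a-z_j|^2}=\re\Big(n-2\frac{z_j\partial_jp(z)}{p(z)}\Big).
\end{equation}

\section{Locating the mixed derivative}\label{sec:local}

Here is the precise form of the description announced in the overview.

\begin{theorem}\label{thm:local}
There is a constant $C$ such that the following holds with $M=Cn^{d+2}$. Assume (A), and let $\tau\in\T^{d-1}$. There is a set $V_\tau\subset\D^d$ with at most $Cn^{d^2+2d}$ points, depending only on $p$ and $\tau$, such that for every $L\ge1$ and $z\in\D^d$ the conditions
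\[\rho(z_j,|z_j|\tau_j)\le L\quad(1\le j<d)\qquad\text{and}\qquad\rho(z,V_\tau)>ML\]
imply $\cD f(z)\le e^{-L}$.
\end{theorem}

After a rotation we may assume $\tau=(1,\dots,1)$. Under $\beta^{-1}$, the first condition then implies $\rho(w_j,i\R_+)\le L$ for $j<d$. The proof has two steps. We first confine $w_d$ to the vicinity of finitely many vertical lines, and then use the Newton polytope of $P$ to select finitely many heights.

\subsection{The free variable}
Write $P(w)=\sum_\alpha c_\alpha(w_d)\,w'^{\,\alpha}$. Let $X$ be the set of real parts of the zeros of those $c_\alpha$ that do not vanish identically. Then $X$ has at most $n(n+1)^{d-1}$ elements.

\begin{lemma}\label{lem:centers}
There is a constant $C_1\ge1$ with the following property. If $L\ge1$, if $\rho(w_j,i\R_+)\le L$ for $j<d$, and if $\rho(w_d,x+i\R_+)>C_1nL$ for every $x\in X$, then $\cD F(w)\le e^{-L}$.
\end{lemma}

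\begin{proof}
Let $\omega=(\omega',w_d)$ satisfy $\rho(\omega,w)\le1$. By \eqref{eq:hyp}, $|\omega_j|/\im\omega_j\le e^{L+1}$ for $j<d$. Cauchy's estimate on the torus with radii $|\omega_1|,\dots,|\omega_{d-1}|$, together with Lemma \ref{lem:harnack}, gives
\[|c_\alpha(w_d)\,\omega'^{\,\alpha}|\le(3e^{L+1})^{n(d-1)}|P(\omega)|.\]
Again by \eqref{eq:hyp}, every zero of a non-zero $c_\alpha$ lies at distance at least $\im w_d\cdot\sinh(C_1nL)$ from $w_d$. Hence
\[\im w_d\,|c_\alpha'(w_d)|\le\frac{n\,|c_\alpha(w_d)|}{\sinh(C_1nL)}.\]
Summing over $\alpha$ and using \eqref{eq:slice}, we get
\[2\im w_d\,\|\partial_dF(\omega)\|\le4\im w_d\,\Big|\frac{\partial_dP(\omega)}{P(\omega)}\Big|\le\frac{C^ne^{ndL}}{\sinh(C_1nL)}.\]
If $C_1$ is large, the claim follows from \eqref{eq:cauchy}.
\end{proof}

\subsection{Rigidity of quasi-homogeneous denominators}
The existence of non-tangential limits in \cite{Kne15,BKPS} comes from the fact that a bounded rational function with homogeneous denominator is constant. We need a quantitative version for arbitrary weights, which may have either sign. For other uses of the Newton polytopes of stable polynomials, see \cite{Bra10}.

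\begin{lemma}\label{lem:rigid}
There is a constant $C_2$ with the following property. Let $L\ge1$, and let $w\in\Pi^d$ satisfy $\rho(w_j,i\R_+)\le L$ for all $j\le d$. Write $P(\omega)=\sum_\alpha c_\alpha\omega^\alpha$ and put
\[\Lambda=\Big\{\alpha:\ |c_\alpha w^\alpha|\ge e^{-C_2n^2L}\max_\gamma|c_\gamma w^\gamma|\Big\}.\]
If $\Lambda$ lies in an affine hyperplane of $\R^d$, then $\cD F(w)\le e^{-L}$.
\end{lemma}

\begin{proof}
By dilating each variable and rescaling $P$ and $Q$, we may assume that $|w_j|=1$ for all $j$ and $\max|c_\alpha|=1$. Then $\max_{\T^d}|P|\ge1$, and Lemma \ref{lem:harnack} gives
\begin{equation}\label{eq:lower}
|P(\omega)|\ge\prod_{j=1}^d\Big(1+\frac{1+|\omega_j|}{\im\omega_j}\Big)^{-n},\qquad\omega\in\Pi^d.
\end{equation}
Put $\eta=e^{-C_2n^2L}$ and define $\delta>0$ by $\eta=(\delta^3/30)^{nd}$. If $C_2$ is large, then $\delta\le\frac12$. Write $P=P_0+E$, where $P_0$ consists of the terms with $\alpha\in\Lambda$. Then
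\begin{equation}\label{eq:error}
|E(\omega)|\le\eta\,(2/\delta)^{nd}\qquad\text{whenever }\max_j|\omega_j|\le1/\delta.
\end{equation}
Let $v$ be a normal vector to the hyperplane. After relabeling the variables and rescaling $v$, we have $v_1=1$ and $|v_j|\le1$ for all $j$. The rotations $R_\theta\omega=(e^{i\theta v_j}\omega_j)_{j=1}^d$ leave $|P_0|$ invariant. Consider the segments of length one
\[\Sigma_1=[i,2i],\qquad\Sigma_j=\big\{te^{i\pi(1-v_j)/2}:1\le t\le2\big\}\quad(2\le j\le d).\]
They all lie in $\overline\Pi$. Fix $u\in\Sigma_2\times\dots\times\Sigma_d$ such that $P(\cdot,u)\not\equiv0$.

\emph{Step 1: every zero $a$ of $P(\cdot,u)$ satisfies $|\im a|\le\delta$ or $|a|\ge1/\delta$.} Suppose not, and write $a=|a|e^{-i\theta}$ with $0<\theta<\pi$. Let $\omega=R_{(\pi+\theta)/2}(a,u)$, so that
\[\omega_1=|a|e^{i(\pi-\theta)/2},\qquad\omega_j=|u_j|\,e^{i(\pi+v_j\theta)/2}\quad(j\ge2).\]
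Since $\cos\frac\theta2\ge\frac12\sin\theta=|\im a|/(2|a|)$, we have $\im\omega_1>\delta/2$ and $\im\omega_j\ge\cos\frac\theta2>\delta^2/2$. Hence \eqref{eq:lower} gives $|P(\omega)|\ge(\delta^2/7)^{nd}$. On the other hand, $|P_0(\omega)|=|P_0(a,u)|=|E(a,u)|$, so \eqref{eq:error} gives
\[|P(\omega)|\le2\eta\,(2/\delta)^{nd}\le(2\delta^2/15)^{nd}.\]
This is a contradiction, because $2/15<1/7$.

\emph{Step 2: $\partial_1F$ is small on the segments.} Let $\omega_1\in\Sigma_1$. Since $\im a\le0$, we have $|\omega_1-a|\ge\max(1,|a|)$. By Step 1, each term of the sum in \eqref{eq:slice} is at most $2\delta$, so $\|\partial_1F(\omega_1,u)\|\le2n\delta$. Thus the polynomial $N=P\,\partial_1Q-Q\,\partial_1P$ satisfies $\|N(\omega_1,u)\|\le2n\delta|P(\omega_1,u)|^2$. If $P(\cdot,u)\equiv0$, then $N(\cdot,u)\equiv0$. Consequently
\[\|N\|\le C^n\delta\qquad\text{on }\Sigma_1\times\dots\times\Sigma_d.\]

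\emph{Step 3: extrapolation.} By the Bernstein--Walsh inequality, a polynomial of degree at most $m$ that is bounded by $1$ on a segment of length one is bounded by $(1+4R)^m$ within distance $R$ of its midpoint. Apply this in each variable to the scalar polynomials $\langle Nx,y\rangle$, for unit vectors $x$ and $y$. With a new constant, we get $\|N(\omega)\|\le C^n\delta$ whenever $\max|\omega_j|\le e$.

Now let $\rho(\omega,w)\le1$. Then $|\omega_j|\le e$ and $\im\omega_j\ge e^{-L-1}$, so $|P(\omega)|\ge(Ce^L)^{-nd}$ by \eqref{eq:lower}. Therefore
\[\|\partial_1F(\omega)\|=\frac{\|N(\omega)\|}{|P(\omega)|^2}\le C^ne^{2ndL}\delta,\qquad\text{where }\delta=30^{1/3}e^{-C_2nL/(3d)}.\]
If $C_2$ is large, \eqref{eq:cauchy} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
For $x\in X$, expand $P$ at the point $\mathbf x=(0,\dots,0,x)$ as $\sum_\alpha c_{x,\alpha}(w-\mathbf x)^\alpha$. Let $\alpha^0,\dots,\alpha^d$ be affinely independent exponents with non-zero coefficients. The equations
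\[|c_{x,\alpha^0}|\,\sigma^{\alpha^0}=\dots=|c_{x,\alpha^d}|\,\sigma^{\alpha^d}\]
are linear in $\log\sigma$ and have a unique solution $\sigma\in\R_+^d$. Let $V_\tau$ consist of all the points $\beta(\mathbf x+i\sigma)$ obtained in this way. There are at most $n(n+1)^{d-1}(n+1)^{d(d+1)}\lesssim n^{d^2+2d}$ of them.

Suppose that $\rho(w_j,i\R_+)\le L$ for $j<d$ and that $\cD F(w)>e^{-L}$. Put $L'=C_1nL$. By Lemma \ref{lem:centers}, there is an $x\in X$ with $\rho(w_d,x+i\R_+)\le L'$. Apply Lemma \ref{lem:rigid}, with $L'$ in place of $L$, after translating $\mathbf x$ to the origin. Since $\cD F(w)>e^{-L'}$, the set $\Lambda$ contains affinely independent exponents $\alpha^0,\dots,\alpha^d$. Let $\sigma$ be the corresponding solution, and put $s_j=|w_j-\mathbf x_j|$. By the definition of $\Lambda$,
\[|\langle\alpha^k-\alpha^0,\log s-\log\sigma\rangle|\le C_2n^2L',\qquad1\le k\le d.\]
The vectors $\alpha^k-\alpha^0$ form an invertible integer matrix with entries of modulus at most $n$. By Cramer's rule, $|\log s_j-\log\sigma_j|\le d!\,n^{d-1}C_2n^2L'$ for all $j$. Since $\rho(w,\mathbf x+is)\le L'$, we conclude that $\rho(w,\mathbf x+i\sigma)\lesssim n^{d+2}L$. This proves the theorem. \qed

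\subsection{Boundary limits}
Let $f^\sharp$ denote the sum of those Taylor terms of $f$ that involve every variable. For $S\subset\{1,\dots,d\}$, let $f_S$ be the function of the variables in $S$ obtained by setting the others equal to zero. Each $f_S$ satisfies (A) in its own variables, and
\begin{equation}\label{eq:split}
f=\sum_Sf_S^\sharp,\qquad\text{with }f_\emptyset^\sharp=f(0).
\end{equation}

\begin{corollary}\label{cor:limits}
Assume (A), and let $\tau\in\T^d$. Then
\[\int_{[0,1)^d}\|\partial_1\cdots\partial_df(r_1\tau_1,\dots,r_d\tau_d)\|\,dr\lesssim n^{2d^2+4d}.\]
Moreover, $f(z)$ has a limit as each $z_j$ tends to $\tau_j$ non-tangentially, at independent rates.
\end{corollary}

\begin{proof}
Use the coordinates $\ell_j=\rho(0,r_j)$, in which the integral is $2^{-d}\int\cD f(r\tau)\,d\ell$. By Theorem \ref{thm:local},
\[\cD f(r\tau)\lesssim\sum_{v\in V_{\tau'}}\exp\Big(-\frac{\max_j|\ell_j-\rho(0,v_j)|}{2M}\Big),\]
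so the integral is $\lesssim|V_{\tau'}|M^d$. Since $f^\sharp(r\tau)$ is $\tau_1\cdots\tau_d$ times the integral of the mixed derivative over $\prod_j[0,r_j]$, it converges as $r\to(1,\dots,1)$. By \eqref{eq:split}, so does $f(r\tau)$. Call the limit $\lambda$.

Rotate so that $\tau=(1,\dots,1)$. If $\sigma^{(k)}\to0$ in $\R_+^d$, then the uniformly bounded functions $F(\sigma_1^{(k)}w_1,\dots,\sigma_d^{(k)}w_d)$ converge to $\lambda$ on $(i\R_+)^d$. By Vitali's theorem they converge to $\lambda$ uniformly on compact subsets of $\Pi^d$. This is the non-tangential statement.
\end{proof}

\section{Von Neumann's inequality}\label{sec:vn}

Let $T=(T',T_d)$ be commuting operators on a Hilbert space $\cH$, with $\|T_j\|<1$. If $f$ is matrix-valued, then $f(T)$ acts between spaces of the form $\C^m\otimes\cH$, and we write $T_j$ also for $I\otimes T_j$.

\subsection{Reduction to $d-1$ variables}
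Let $dm$ be normalized Haar measure on a torus. On a polydisk of any dimension, put
\[k_z(T)=\prod_j(1-|z_j|^2)^{1/2}(I-\bar z_jT_j)^{-1},\qquad d\nu(z)=\prod_j\frac{dA(z_j)}{\pi(1-|z_j|^2)}.\]
If $z_j=r_j\omega_j$ with $\omega_j\in\T$, and $\ell_j=\rho(0,r_j)$, then $d\nu=\prod_jr_j\,d\ell_j\,dm(\omega_j)$. By an \emph{energy} of $T'$ we mean a function on $\D^{d-1}$ of the form
\[u(z')=\|k_{z'}(T')\xi\|^2\qquad\text{or}\qquad u(z')=\|k_{z'}(T')^*\xi\|^2,\]
where $\xi$ is a unit vector.

The next lemma combines a reproducing formula with Plancherel's theorem. This idea goes back to Peller \cite{Pel82}, and it is also the basis of the estimates in \cite[Chapter 4]{Pis01}, \cite{BGT21}, and \cite{Har25}. Here we take a supremum over the angle of the last variable only.

\begin{lemma}\label{lem:reduce}
Assume (A), and put $G(z')=\int_0^\infty\max_{\rho(0,z_d)=\ell}\cD f(z',z_d)\,d\ell$. Then
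\[\|f^\sharp(T)\|\le3^d\sup_u\int_{\D^{d-1}}G\,u\,d\nu,\]
where the supremum runs over the energies of $T'$.
\end{lemma}

\begin{proof}
We have $\int_\D k|z|^{2k-2}(1-|z|^2)\,dA/\pi=1/(k+1)$ for $k\ge1$, and
\[\sum_{k\ge1}(k+1)\bar z^{k-1}a^k=\frac{a(2-\bar za)}{(1-\bar za)^2}.\]
Expanding in power series and using orthogonality on tori, we obtain
\[f^\sharp(T)=\int_{\D^d}\partial_1\cdots\partial_df(z)\otimes k_z(T)\Big(\prod_{j=1}^dT_j(2-\bar z_jT_j)\Big)k_z(T)\,\prod_{j=1}^d\frac{dA(z_j)}{\pi}.\]
The integral converges absolutely, because $\cD f\le1$ and $\|T_j\|<1$. For unit vectors $\xi$ and $\eta$, the Cauchy--Schwarz inequality gives
\[|\langle f^\sharp(T)\xi,\eta\rangle|\le3^d\Big(\int\cD f(z)\,\|k_z(T)\xi\|^2d\nu\Big)^{1/2}\Big(\int\cD f(z)\,\|k_z(T)^*\eta\|^2d\nu\Big)^{1/2}.\]
For any contraction $S$ and any vector $h$,
\begin{equation}\label{eq:planch}
\int_\T\|k_{r\omega}(S)h\|^2\,dm(\omega)=(1-r^2)\sum_{k\ge0}r^{2k}\|S^kh\|^2\le\|h\|^2,
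\end{equation}
and the same bound holds for $k_{r\omega}(S)^*$. In each of the two integrals, replace $\cD f$ by its maximum over the argument of $z_d$. Then apply \eqref{eq:planch} with $S=T_d$, and with $h=k_{z'}(T')\xi$ or $h=k_{z'}(T')^*\eta$.
\end{proof}

\subsection{Poisson averages}
Let $\cP(z',\tau)=\prod_{j<d}(1-|z_j|^2)/|\tau_j-z_j|^2$ be the Poisson kernel. For use in Section \ref{sec:higher}, we estimate the function
\[\Phi(z')=\int_0^\infty\max_{\rho(0,z_d)=\ell}\cD f(z',z_d)^{1/2}\,d\ell.\]
Since $\cD f\le1$, we have $G\le\Phi$.

\begin{lemma}\label{lem:poisson}
Assume (A). Let $\tau\in\T^{d-1}$, $r\in[0,1)^{d-1}$, and $\ell_j=\rho(0,r_j)$. Then
\[\Phi(r\tau)+\int_{\T^{d-1}}\Phi(r\omega)\,\cP(r\omega,\tau)\,dm(\omega)\lesssim M\sum_{v\in V_\tau}\exp\Big(-\frac{\max_{j<d}|\ell_j-\rho(0,v_j)|}{8M}\Big).\]
\end{lemma}

\begin{proof}
If $V_\tau$ is empty, then $\cD f\equiv0$ by Theorem \ref{thm:local}. Otherwise fix $\ell_d\ge0$, and put
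\[\Delta=\min_{v\in V_\tau}\max_{j\le d}|\ell_j-\rho(0,v_j)|,\qquad g(\omega)=\max_{\rho(0,z_d)=\ell_d}\cD f(r\omega,z_d)^{1/2}.\]
We claim that $g(\tau)$ and $\int g(\omega)\cP(r\omega,\tau)\,dm(\omega)$ are both $\lesssim e^{-\Delta/(4M)}$. Since $g\le1$, we may assume that $L=\Delta/(2M)$ is at least $1$.

Every point $z$ with $\rho(0,z_j)=\ell_j$ for all $j$ satisfies $\rho(z,V_\tau)\ge\Delta>ML$. By Theorem \ref{thm:local}, $g(\omega)\le e^{-L/2}$ unless $\rho(r_j\omega_j,r_j\tau_j)>L$ for some $j<d$. In particular $g(\tau)\le e^{-L/2}$. Now
\[\sinh\tfrac12\rho(r_j\omega_j,r_j\tau_j)=\frac{r_j|\omega_j-\tau_j|}{1-r_j^2},\]
so an exceptional $\omega$ has $|\omega_j-\tau_j|>(1-r_j^2)\sinh(L/2)$ for some $j$. The Poisson kernel in that variable is at most $4(1-r_j^2)/|\omega_j-\tau_j|^2$. The exceptional set therefore has Poisson measure $\lesssim e^{-L/2}$, which proves the claim. Finally,
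\[e^{-\Delta/(4M)}\le\sum_{v\in V_\tau}\exp\Big(-\frac{\max_{j<d}|\ell_j-\rho(0,v_j)|+|\ell_d-\rho(0,v_d)|}{8M}\Big),\]
and we integrate in $\ell_d$.
\end{proof}

\subsection{Proof of the main theorem}
A \emph{unitary dilation} of $T'$ is a tuple $U$ of commuting unitaries, on a space containing $\cH$, such that $T'^{\,\alpha}=P_\cH U^\alpha|_\cH$ for all multi-indices $\alpha\ge0$. And\^o's theorem \cite{And63} states that every commuting pair of contractions has one.

\begin{theorem}\label{thm:dilate}
Let $T_1,\dots,T_d$ be commuting operators with $\|T_j\|<1$, and suppose that $(T_1,\dots,T_{d-1})$ has a unitary dilation. Then every bounded rational function $f$ on $\D^d$ of degree at most $n$ satisfies
\[\|f(T)\|\lesssim n^{2d^2+4d}\|f\|_\infty.\]
\end{theorem}

\begin{proof}
Assume (A). Let $u$ be an energy of $T'$, associated with the unit vector $\xi$. Let $\mu$ be the spectral measure of the dilation $U$ at $\xi$, a probability measure on $\T^{d-1}$. Since $k_{z'}(T')$ is the compression of the normal operator $k_{z'}(U)$,
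\[u(z')\le\|k_{z'}(U)\xi\|^2=\int_{\T^{d-1}}\cP(z',\tau)\,d\mu(\tau).\]
Integrating the estimate of Lemma \ref{lem:poisson} in $\ell_1,\dots,\ell_{d-1}$ gives
\[\int G\,u\,d\nu\le\sup_\tau\int\Phi(z')\,\cP(z',\tau)\,d\nu(z')\lesssim\sup_\tau|V_\tau|\,M^d\lesssim n^{2d^2+4d}.\]
By Lemma \ref{lem:reduce}, this bounds $\|f^\sharp(T)\|$. For every non-empty $S$, the operators $T_j$ with $j\in S\setminus\{\max S\}$ have a unitary dilation. So the same argument bounds each term of \eqref{eq:split}.
\end{proof}

For $d=3$ the dilation always exists, and we obtain our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $\|f\|_{\cA}\le Cn^{30}\|f\|_\infty$ for every bounded, scalar or matrix-valued, rational function $f$ on $\D^3$ of degree at most $n$. \qed
\end{theorem}

\subsection{Realizations and operator inequalities}
We use one more known result. A matrix-valued rational function with no poles on $\overline{\D^d}$ and with Agler norm less than one has a realization \eqref{eq:tfr} with finite-dimensional spaces $\cH_j$ \cite{GKVW16}.

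\begin{corollary}\label{cor:real}
Assume (A) with $d=3$, and let $K=Cn^{30}$ as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(a)] The function $f/K$ has an Agler decomposition \eqref{eq:agler} and a realization \eqref{eq:tfr}. If $p$ has no zeros on $\overline{\D^3}$, then $f/(2K)$ has a finite-dimensional realization.
\item[(b)] For all commuting contractions $T_1,T_2,T_3$ and all vectors $\xi$, we have $\|q(T)\xi\|\le K\|p(T)\xi\|$.
\item[(c)] If $f$ is scalar and the $T_j$ commute and satisfy $\|T_j\|<1$, then $f(T)$ satisfies the Kreiss condition
\[\|(\lambda-f(T))^{-1}\|\le\frac K{|\lambda|-1},\qquad|\lambda|>1.\]
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Agler's theorem and the result just quoted. For (b), write $q(rT)=f(rT)p(rT)$ and let $r\nearrow1$. For (c), observe that $(\lambda-f)^{-1}=p/(\lambda p-q)$ is rational of degree at most $n$, and is bounded by $1/(|\lambda|-1)$.
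\end{proof}

\section{Isolated singularities in any dimension}\label{sec:higher}

A \emph{coordinate circle in direction $i$} is a subset of $\T^d$ on which $z_i$ ranges over $\T$ while the other variables are fixed.

\begin{theorem}\label{thm:isolated}
Let $p$ be semi-stable, and suppose that for each $i<d$ it does not vanish identically on any coordinate circle in direction $i$. Then there is a constant $K=K(p,n)$ such that $\|f\|_{\cA}\le K\|f\|_\infty$ for every bounded $f=q/p$ of degree at most $n$. In particular, this holds if $p$ has finitely many zeros on $\T^d$.
\end{theorem}

For $d\ge4$ the tuple $T'$ need not have a unitary dilation. The following fact serves as a substitute.

\begin{lemma}\label{lem:super}
Every energy is superharmonic in each variable separately.
\end{lemma}

\begin{proof}
By commutativity, and by passing to adjoints, it suffices to consider $u(z)=(1-|z|^2)\|g(z)\|^2$, where $g(z)=(I-\bar zS)^{-1}\xi$ and $S$ is a contraction. Put $h=(I-\bar zS)^{-1}g$. Then $\bar\partial g=Sh$ and $g+\bar z\,\bar\partial g=h$. Hence
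\[\partial\bar\partial u=\|\bar\partial g\|^2-\|g+\bar z\,\bar\partial g\|^2=\|Sh\|^2-\|h\|^2\le0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Assume (A). In this proof constants may depend on $p$ and $n$.

Suppose that $p$ vanished at a point of $\overline{\D^d}$ with $z_i=0$, for some $i<d$. By Hurwitz's theorem, $p$ would vanish identically in those variables that lie in $\D$ at this point, and hence on a coordinate circle in direction $i$. Thus
\begin{equation}\label{eq:nofaces}
p\ne0\quad\text{on }\{z\in\overline{\D^d}:z_i=0\},\qquad1\le i<d.
\end{equation}
This property passes to the denominator of each $f_S$, with $\max S$ in the role of $d$. By \eqref{eq:split} it is therefore enough to bound $\|f^\sharp(T)\|$. The case $d=1$ is von Neumann's inequality, so let $d\ge2$.

\emph{Step 1: only comparable scales matter.} The right-hand side of \eqref{eq:slicedisk} is a non-negative pluriharmonic function on $\D^d$. By \eqref{eq:nofaces} it is bounded on the set $\{z_i=0\}$. Harnack's inequality in $z_i$ gives $\|\partial_jf(z)\|\lesssim(1-|z_i|)^{-1}$ for $i<d$ and all $j$. By Cauchy's estimate,
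\[\cD f(z)\lesssim\kappa(z'):=\frac{\min_{j<d}(1-|z_j|)}{\max_{j<d}(1-|z_j|)},\qquad\text{and so}\qquad G\lesssim\kappa^{1/2}\Phi.\]

Write $z_j=e^{-tc_j}\omega_j$ for $j<d$, where $t>0$, $c_1=1$, and $c_2,\dots,c_{d-1}>0$. Put $\kappa_0(c)=\min c_j/\max c_j$. The inequalities $2x/(e^{2x}-1)\le e^{-x}$ and $x/(1-e^{-x})\le1+x$, valid for $x>0$, give
\[\kappa^{1/2}\,d\nu\lesssim\kappa_0(c)^{1/2}\,e^{-t/2}\,dm(\omega)\,\frac{dt}t\prod_{j=2}^{d-1}\frac{dc_j}{c_j}.\]
The function $\kappa_0^{1/2}$ is integrable with respect to $\prod dc_j/c_j$.

Fix $c$, an energy $u$, and $t_0\in[1,2)$, and put $t_k=2^{-k}t_0$. Let $u_k$ and $\Phi_k$ be the functions on $\T^{d-1}$ obtained by restricting $u$ and $\Phi$ to the torus with radii $e^{-t_kc_j}$. By Lemma \ref{lem:reduce}, it suffices to prove that
\begin{equation}\label{eq:ray}
\sum_{k=k_0}^{k_1}e^{-t_k/2}\int\Phi_k\,u_k\,dm\lesssim1
\end{equation}
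for all integers $k_0\le k_1$, with a constant independent of $c$, $u$, $t_0$, $k_0$, and $k_1$.

\emph{Step 2: a Riesz decomposition along the ray.} Let $\cP_s$ denote convolution on $\T^{d-1}$ with the Poisson kernel of radii $e^{-sc_j}$. These operators form a semigroup. Lemma \ref{lem:super}, applied in one variable at a time, shows that the functions
\[\mu_k=u_k-\cP_{t_k-t_{k+1}}u_{k+1}\quad(k_0\le k<k_1),\qquad\mu_{k_1}=u_{k_1}\]
are non-negative. Their sum $\mu$ satisfies $\int\mu\,dm=\int u_{k_0}\,dm\le1$, by \eqref{eq:planch}.

The one-variable Poisson kernel of radius $e^{-s}$ is $\sum_{l\in\Z}2s/(s^2+(\theta+2\pi l)^2)$. It follows that $\cP_{s'}\le2^{d-1}\cP_s$ on non-negative functions whenever $s/2\le s'\le s$. Hence
\[u_k=\mu_k+\sum_{l=k+1}^{k_1}\cP_{t_k-t_l}\,\mu_l\le\mu_k+2^{d-1}\cP_{t_k}\mu.\]
The left-hand side of \eqref{eq:ray} is therefore at most
\[\sup\Phi+2^{d-1}\sup_{\tau\in\T^{d-1}}\sum_{k\in\Z}e^{-t_k/2}\,(\cP_{t_k}\Phi_k)(\tau).\]
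By Lemma \ref{lem:poisson}, $\Phi$ is bounded, and
\[(\cP_{t_k}\Phi_k)(\tau)\lesssim\sum_{v\in V_\tau}\exp\Big(-\frac{|\rho(0,e^{-t_k})-\rho(0,v_1)|}{8M}\Big).\]
For $k\ge0$ we have $\rho(0,e^{-t_k})=k\log2+O(1)$, so these terms have a bounded sum. The terms with $k<0$ have a bounded sum because of the factor $e^{-t_k/2}$. This proves \eqref{eq:ray}.
\end{proof}

\section{Examples}\label{sec:zoo}

\subsection{A singular inner function with Agler norm greater than one}
The constant in Theorem \ref{thm:main} cannot be replaced by $1$ for singular RIFs. To see this, we apply a standard construction (compare \cite{GKW13}) to the polynomial
\[g(z)=\tfrac15\big(z_1^2+z_2^2+z_3^2-2z_1z_2-2z_1z_3-2z_2z_3\big).\]
It has $\|g\|_\infty=1$. Kaijser and Varopoulos \cite{Var74} found commuting contractions $T_1,T_2,T_3$ with $\|g(T)\|>1$ such that every product of three of them vanishes. Put $\chi=z_1z_2z_3$ and
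\[\phi(z)=\frac{g(z)+\chi^3}{1+\chi^3g(1/z_1,1/z_2,1/z_3)}.\]
This is an RIF of degree $(3,3,3)$, and $\phi-g$ vanishes to order at least $9$ at the origin. Thus $\phi(rT)=r^2g(T)$ for $r<1$, and $\|\phi\|_{\cA}>1$.

For $\zeta\in\T^3$, the Blaschke product $\lambda\mapsto\phi(\lambda\zeta)$ has degree $9$ if $|g(\zeta)|<1$, but it has degree $2$ if $\zeta=(1,1,-1)$. If $\phi$ extended continuously to $\overline{\D^3}$, this degree would be constant. So $\phi$ is singular, and no Besov estimate applies to it. By Theorem \ref{thm:main}, its Agler norm is nevertheless finite.

\subsection{Only one variable can be left free}
Return to the function $F$ in \eqref{eq:fave}. By \eqref{eq:favesize}, we have $\cD F\asymp1$ at all the points $(t+it^2,-t+it^2)$ with $0<t\le1$. These points form an unbounded set in the hyperbolic metric. So Theorem \ref{thm:local} becomes false if two variables are left free.

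This is where our argument stops. In four variables, And\^o's theorem accounts for two operators and the free variable for a third. Under the hypothesis of Theorem \ref{thm:isolated}, superharmonicity handles $d-1$ operators at once, because only comparable scales matter. We do not know whether every bounded rational function on $\D^d$, for $d\ge4$, has finite Agler norm.

\end{document}
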